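\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\on}{\mathfrak{o}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\R}{\overline{R}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\kp}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\ndo}{End}
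\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantum affine vertex algebras via intertwiners]{Quantum affine vertex algebras in types $B$, $C$ and $D$ via intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Butorac, Jing and Ko\v{z}i\'{c} that the vacuum module over the double Yangian of type $B$, $C$ or $D$ is an $h$-adic quantum vertex algebra. The vertex operator map and the braiding are homomorphisms out of free modules over the dual Yangian, so the axioms reduce to the case in which the first argument is the vacuum. As an application, we show that the center is commutative at every level, and we recover its description in type $B$ at the critical level.
\end{abstract}

\maketitle

\section*{Introduction}

P. Etingof and D. Kazhdan \cite{EK5} quantized the affine vertex algebra of type $A$, taking as vertex operators the quantum currents of N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky \cite{RS}. M. Butorac, N. Jing and S. Ko\v{z}i\'{c} \cite[Theorem 2.2]{BJK} extended the construction to types $B$, $C$ and $D$, in H.-S. Li's framework of $h$-adic quantum vertex algebras \cite{Li}. Their proof is a direct verification with products of arbitrarily many $R$-matrices. It checks that the vertex operator map $Y$ and the braiding $\Sc$ respect the defining relations, computes the shift condition and the hexagon identity, and refers for four other axioms to the parallel calculations of \cite[Theorem 4.1]{JKMY}. The same method is used in \cite{G,K}.

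In this paper we prove the theorem without these calculations. The dual Yangian acts freely on the tensor powers of the vacuum module, in several ways, and the vectors whose first factor is the vacuum are the generators (Lemma \ref{free}). We define $Y$ and $\Sc$ as the module maps which are the identity on the generators, so there are no relations to check. Four two-step applications of the $RTT$ relations show that they intertwine two further actions (Proposition \ref{key}). The axioms then compare module maps which visibly agree on the generators. Multiple products of $R$-matrices are needed only to recognize the formula for $\Sc$. The only results we quote for this theorem are the Yang--Baxter equation and unitarity of the rational $R$-matrix.

Next, we turn to the center. The two further intertwining properties show at once that it is a commutative subalgebra of the dual Yangian. This gives a short proof of \cite[Theorem 2.8]{BJK}, which describes the center in type $B$ at the critical level. Like the original proof, ours rests on the Poincar\'{e}--Birkhoff--Witt theorem \cite{JYL} and on A. I. Molev's generators \cite{M} of the Feigin--Frenkel center \cite{FF}. The central series, the use of crossing symmetry for their centrality and the computation of their classical limit follow \cite{JKMY,BJK}. The fusion procedure, the calculation of $\Sc$ on these series and the induction over degrees are no longer needed.

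Several ingredients have earlier sources. Lemma \ref{free} is a form of the tensor identity for Hopf algebras; cf. \cite[Chapter IV]{Sw}. Tensor products with shifted spectral parameters occur in \cite[Section 3]{EK4}, and the quantum affine vertex algebra is related to the resulting conformal blocks in \cite[Section 3]{EK5}. Comparing two operators through their commutation relations with the creation operators is the method of \cite[Proposition 3.4]{EK4}. The second arrow of \eqref{III} below has the form of Li's module-algebra axiom \cite{Li2}. Commutativity of the center at every level was proved in the trigonometric type $A$ case in \cite{KM}. Closest in aim is the work of R. Abedin and W. Niu \cite{AN}, who give a conceptual proof of the analogous theorem for cotangent Yangians and point out that it adapts to pseudotriangular Hopf algebras with a nilpotent derivation. The argument below uses no universal $R$-matrix, Hopf pairing or antipode.

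\section{Preliminaries}

\subsection{Orthogonal and symplectic affine Lie algebras}

Let $N\geqslant 2$ and let $\g_N$ be $\on_N$ or, for even $N$, $\spn_N$. Put $(\sigma,\kp)=(1,N/2-1)$ in the first case and $(\sigma,\kp)=(2,N/2+1)$ in the second. Let $\ve_i=-1$ if $\g_N=\spn_N$ and $i>N/2$, and $\ve_i=1$ otherwise. With $i'=N+1-i$, the transpose of a matrix $X=(x_{ij})$ is $X'=(\ve_i\ve_j x_{j'i'})$. Set
$$
P=\sum_{i,j} e_{ij}\ot e_{ji},\qquad Q=\sum_{i,j}\ve_i\ve_j\, e_{ij}\ot e_{i'j'},\qquad \Omega=P-Q .
$$
Subscripts on matrices label copies of $\ndo\CC^N$. Transposition in either factor exchanges $P$ and $Q$, and we have $X_1Q=X_2'Q$ and $X_2Q=X_1'Q$.

The affine Lie algebra is needed only in Section \ref{seccenter}. At level $c$, the matrices $F(r)=(f_{ij}\ot t^r)$ of its generators satisfy $F(r)'=-F(r)$ and
$$
[F(r)_1,F(s)_2]=[\Omega,F(r+s)_2]+\sigma c\, r\,\delta_{r,-s}\,\Omega .
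$$
Put $F^+(u)=\sum_{r\geqslant 1}F(-r)u^{r-1}$ and $F^-(x)=\sum_{r\geqslant 0}F(r)x^{-r-1}$. On the vacuum module $V_c(\g_N)=\U(t^{-1}\g_N[t^{-1}])$, the series $F^-(x)$ is determined by $F^-(x)\vac=0$ and
\begin{equation}\label{classical}
[F^-_1(x),F^+_2(u)]=\frac{[\Omega,F_2^+(u)-F_1^-(x)]}{x-u}+\frac{\sigma c\,\Omega}{(x-u)^2}.
\end{equation}
The translation operator $D$ is given by $D\vac=0$ and $[D,F^+(u)]=\partial_uF^+(u)$.

\subsection{The normalized $R$-matrix}

The $R$-matrix of \cite{ZZ},
$$
R(u)=1-\frac{hP}{u}+\frac{hQ}{u-h\kp},
$$
satisfies $R_{21}(u)=R_{12}(u)$, $R(u)R(-u)=1-h^2u^{-2}$ and the Yang--Baxter equation
\begin{equation}\label{YBE}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}
Its definition gives $R(u+h\kp)'=R(-u)$. The equation $f(u)f(u+\kp)=(1-u^{-2})^{-1}$ determines a series $f\in 1+u^{-2}\CC[[u^{-1}]]$ recursively. Since $f(\kp-u)$ is also a solution, $f(u+\kp)=f(-u)$. Thus $\R(u)=f(u/h)R(u)$ satisfies \eqref{YBE} and
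\begin{equation}\label{cross}
\R(u)^{-1}=\R(-u)=\R(u+h\kp)' .
\end{equation}

\subsection{The double Yangian and its vacuum module}

All $\CC[[h]]$-modules are topologically free, that is, of the form $W=W_0[[h]]$, and all maps are $\CC[[h]]$-linear. Tensor products, extensions of scalars and spaces of series are $h$-adically completed; for example, $W((z))$ means $W_0((z))[[h]]$. A submodule $E$ is \emph{saturated} if $hw\in E$ implies $w\in E$. Kernels are closed and saturated, and a map which is bijective modulo $h$ is bijective.

To impose relations means to factor out the smallest closed saturated ideal, or left ideal, containing them. This is the usual convention that powers of $h$ are cancelled from relations. It gives the same vacuum module as in \cite{BJK}, that module being topologically free.

Fix $c\in\CC$ and put
$$k=h\sigma c .$$
Consider the following relations on a matrix $A(u)$, the first with its denominators cleared:
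\begin{equation}\label{adm}
R(u-v)A_1(u)A_2(v)=A_2(v)A_1(u)R(u-v),\qquad A(u)A(u+h\kp)'=1 .
\end{equation}
The \emph{dual Yangian} $H$ is generated by the elements $t_{ij}^{(-r)}$, $r\geqslant 1$, subject to \eqref{adm} for the matrix $T^+(u)=(\delta_{ij}-h\sum_{r}t_{ij}^{(-r)}u^{r-1})$. The \emph{double Yangian} $\DY_c(\g_N)$ has further generators $t_{ij}^{(r)}$, $r\geqslant 1$. Their matrix $T(u)=(\delta_{ij}+h\sum_{r}t_{ij}^{(r)}u^{-r})$ is subject to \eqref{adm} and to
\begin{equation}\label{mixed}
\R(u-v+k/2)\,T_1(u)\,T_2^+(v)=T_2^+(v)\,T_1(u)\,\R(u-v-k/2),
\end{equation}
expanded in nonnegative powers of $v$. The \emph{vacuum module} $\Vc_c(\g_N)$ is the $\DY_c(\g_N)$-module generated by a vector $\vac$ with the relations $t_{ij}^{(r)}\vac=0$, $r\geqslant 1$. We abbreviate
$$
L(u)=T^+(u),\qquad M(x)=T(x+k/2),\qquad A^\flat(u)=A(u-k).
$$

Call a matrix $A(u)\in 1+h\ndo\CC^N\ot(\ndo W)[[u]]$ \emph{admissible on $W$} if it satisfies \eqref{adm}. This is the same as an $H$-module structure on $W$. It is immediate from \eqref{adm} that the product of two admissible matrices is admissible if the entries of one commute with those of the other. For matrices $A,B$ of operators and a map $\varphi$ between the underlying modules, we write
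$$
\varphi\colon A\to B\qquad\text{or}\qquad A\xrightarrow{\ \varphi\ }B
$$
if $\varphi A=B\varphi$ entrywise, and we call $\varphi$ an \emph{intertwiner}. Finally, a matrix on $H\ot W$ is \emph{free} if it has the form $J(u)L(u)K(u)$, where $L(u)$ acts on $H$ by left multiplication and $J,K$ are admissible on $W$, the entries of $J$ commuting with those of $K$.

\begin{lem}\label{free}
Let $A$ be a free matrix on $H\ot W$.

\emph{(a)} A closed saturated submodule which contains $1\ot W$ and is stable under the coefficients of the entries of $A$ equals $H\ot W$.

\emph{(b)} If $B$ is admissible on $U$, then every map $1\ot W\to U$ extends uniquely to an intertwiner $A\to B$.
\end{lem}

\begin{proof}
Let $H$ act on $H\ot W$ through $A$, and define $\theta(y\ot w)=y\cdot(1\ot w)$. Modulo $h$, a generator $t$ of $H$ acts as $t\ot 1$ plus an operator on the second factor. Hence, modulo $h$, the map $\theta-1$ lowers the word length in the first factor. So $\theta$ is bijective modulo $h$, and therefore bijective. It identifies our module with the free $H$-module on $W$, and both statements follow.
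\end{proof}

If the data in (b) are linear over a larger ring of scalars, then so is the extension, by uniqueness.

The next fact is part of the setting of \cite{BJK}, where it is taken from the Poincar\'{e}--Birkhoff--Witt theorem. We include a direct proof; cf. \cite[Lemma 2.1 and Proposition 2.2]{EK5}.

\begin{pro}\label{vacuum}
The map $\iota\colon H\to\Vc_c(\g_N)$, $y\mapsto y\vac$, is bijective. The entries of $M(x)$ map $\Vc_c(\g_N)$ into $\Vc_c(\g_N)[x^{-1}]$.
\end{pro}

\begin{proof}
Regard $\rho=\R_{01}(u-x)$ as a power series in $u$ and as a matrix in the copy $0$, with entries acting on $\CC^N[x^{-1}]$. It is admissible by \eqref{YBE} and \eqref{cross}. By \eqref{cross}, relation \eqref{mixed} says that
\begin{equation}\label{Mint}
M_1(x)\colon L\rho\to\rho^\flat L .
\end{equation}
Use Lemma \ref{free} to define an operator $M(x)$ on $H\ot\CC^N[x^{-1}]$ as the intertwiner \eqref{Mint} which fixes $1\ot\CC^N$. The two actions of $H$ agree modulo $h$ and modulo $x^{-1}$, so $M(x)\equiv 1$ modulo $hx^{-1}$.

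We check \eqref{adm} for this operator. Put $\eta=\R_{02}(u-y)$, so that $R_{12}(x-y)\colon\eta\rho\to\rho\eta$ by \eqref{YBE}. Both $R_{12}(x-y)M_1(x)M_2(y)$ and $M_2(y)M_1(x)R_{12}(x-y)$ are intertwiners $L\eta\rho\to\rho^\flat\eta^\flat L$. They agree on $1\ot(\CC^N)^{\ot2}$, hence everywhere. For $y=x+h\kp$ we have $\eta\rho\,Q_{12}=Q_{12}$ by \eqref{cross}. Thus $M_1(x)M_2(y)Q_{12}$ and $Q_{12}$ are intertwiners $L\to\eta^\flat\rho^\flat L$, and they are equal for the same reason. This means that $M(x)M(x+h\kp)'=1$.

So $H$ is a $\DY_c(\g_N)$-module, and there is a module map $\Vc_c(\g_N)\to H$ with $\vac\mapsto1$. By \eqref{Mint} and uniqueness, $\iota M(x)=M(x)\iota$, so $\iota$ is a module map too. The two maps are mutually inverse.
\end{proof}

From now on $V=\Vc_c(\g_N)$ is identified with $H$. By the proposition, the argument of $M$, like that of $\R$, may be any unit of a commutative $\CC$-algebra of scalars plus a linear combination of $u,v,h$. We always expand in nonnegative powers of $u,v,h$. In particular, $M(x+u)$ is admissible for every unit $x$. Whenever their terms are defined, we have
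\begin{equation}\label{rtt}
\begin{aligned}
\R(x-y)\,L_1(x)L_2(y)&=L_2(y)L_1(x)\,\R(x-y),\\
\R(x-y)\,M_1(x)M_2(y)&=M_2(y)M_1(x)\,\R(x-y),\\
\R(x-y+k)\,M_1(x)L_2(y)&=L_2(y)M_1(x)\,\R(x-y),\\
\R(x-y-k)\,L_1(x)M_2(y)&=M_2(y)L_1(x)\,\R(x-y).
\end{aligned}
\end{equation}
The fourth relation follows from the third by \eqref{cross}.

For $n,m\geqslant0$ write $A_{[n]}(z+u)=A_1(z+u_1)\cdots A_n(z+u_n)$, let $A_{[m]}(v)$ be the similar product in the copies $n+1,\ldots,n+m$, and put
$$
\R_{nm}(z)=\prod_{i=1,\ldots,n}^{\longrightarrow}\ \prod_{j=1,\ldots,m}^{\longleftarrow}\R_{i,n+j}(z+u_i-v_j).
$$
Up to a power of $h$, every monomial in the generators of $H$ is a linear combination of coefficients of the series $L_{[n]}(u)$. Hence linear identities on $H$ can be tested on these series.

\section{The quantum vertex algebra and its center}

\subsection{Quantum vertex algebra structure on the vacuum module}

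We use the axioms of \cite{EK5,Li} in the form given in \cite[Definition 2.1]{BJK}. In them, a negative power of a sum is expanded in nonnegative powers of the second summand.

\begin{defn}
An \emph{$h$-adic quantum vertex algebra} is a topologically free module $V$ with a vector $\vac$ and maps
$$
Y(z)\colon V\ot V\to V((z)),\qquad \Sc(z)\colon V\ot V\to V\ot V\ot\CC((z)),
$$
subject to the conditions below, in which $Y(z)(a\ot b)=Y(a,z)b=\sum_r a_rb\,z^{-r-1}$ and $\Dc a=a_{-2}\vac$.
\begin{enumerate}
\item \emph{Vacuum:} $Y(\vac,z)a=a$ and $Y(a,z)\vac\in a+zV[[z]]$.
\item \emph{Shift:} $[\Dc\ot1,\Sc(z)]=-\frac{d}{dz}\Sc(z)$.
\item \emph{Unitarity:} $\Sc_{21}(z)=\Sc(-z)^{-1}$.
\item \emph{Yang--Baxter:} $\Sc_{12}(z_0)\Sc_{13}(z_0+z_2)\Sc_{23}(z_2)=\Sc_{23}(z_2)\Sc_{13}(z_0+z_2)\Sc_{12}(z_0)$.
\item \emph{Hexagon:} $\Sc(z_2)(Y(z_0)\ot1)=(Y(z_0)\ot1)\Sc_{23}(z_2)\Sc_{13}(z_2+z_0)$.
\item \emph{Weak associativity:} for $a,b,w\in V$ and $n\geqslant0$ there is $r\geqslant0$ such that
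$$
(z_0+z_2)^r\big(Y(a,z_0+z_2)Y(b,z_2)w-Y(Y(a,z_0)b,z_2)w\big)\equiv0\pmod{h^n}.
$$
\item \emph{$\Sc$-locality:} for $a,b\in V$ and $n\geqslant0$ there is $r\geqslant0$ such that, for all $w\in V$,
$$
(z_1-z_2)^r\Big(Y(z_1)(1\ot Y(z_2))\big(\Sc(z_1-z_2)(a\ot b)\ot w\big)-Y(b,z_2)Y(a,z_1)w\Big)
$$
vanishes modulo $h^n$.
\end{enumerate}
\end{defn}

A superscript $(i)$ indicates that the entries of a matrix act on the $i$-th copy of $V$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.2]{BJK}}]\label{main}
Let $\g_N=\on_N$ or $\spn_N$ and let $c\in\CC$. The module $V=\Vc_c(\g_N)$ has exactly one structure of an $h$-adic quantum vertex algebra with vacuum $\vac$ such that, for all $n,m\geqslant0$,
\begin{equation}\label{Yformula}
Y\big(T^+_{[n]}(u)\vac,z\big)=T^+_{[n]}(z+u)\,T_{[n]}(z+u+h\sigma c/2)^{-1}
\end{equation}
and
\begin{multline}\label{Sformula}
\Sc(z)\Big(\R_{nm}(z)^{-1}\,T^{+(2)}_{[m]}(v)\,\R_{nm}(z-h\sigma c)\,T^{+(1)}_{[n]}(u)\,(\vac\ot\vac)\Big)\\
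=T^{+(1)}_{[n]}(u)\,\R_{nm}(z+h\sigma c)^{-1}\,T^{+(2)}_{[m]}(v)\,\R_{nm}(z)\,(\vac\ot\vac).
\end{multline}
\end{thm}

We first construct the two maps.

\begin{pro}\label{key}
There are unique $\CC[z^{\pm1}]$-linear maps
$$
V^{\ot2}[z^{\pm1}]\xrightarrow{\Sc(z)}V^{\ot2}[z^{\pm1}]\xrightarrow{Y(z)}V((z))
$$
with $\Sc(z)(\vac\ot w)=\vac\ot w$ and $Y(z)(\vac\ot w)=w$ which satisfy the first row below. They also satisfy the other two rows.
\begin{alignat}{2}
M^{(2)}(z+u-k)\,L^{(1)}(u)&\xrightarrow{\Sc(z)}L^{(1)}(u)\,M^{(2)}(z+u)&&\xrightarrow{Y(z)}L(z+u),\tag{I}\label{I}\\
L^{(2)}(v)\,M^{(1)}(v-z)&\xrightarrow{\Sc(z)}M^{(1)}(v-z-k)\,L^{(2)}(v)&&\xrightarrow{Y(z)}L(v),\tag{II}\label{II}\\
M^{(2)}(x)\,M^{(1)}(x-z)&\xrightarrow{\Sc(z)}M^{(1)}(x-z)\,M^{(2)}(x)&&\xrightarrow{Y(z)}M(x).\tag{III}\label{III}
\end{alignat}
In \eqref{III} the scalars are extended to $\CC[z^{\pm1},x^{\pm1},(x-z)^{-1}]$, and $Y(z)$ takes values in $V[x^{\pm1}]((z))$.
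\end{pro}

\begin{proof}
The first two matrices in \eqref{I} are free and the third is admissible, so Lemma \ref{free}(b) gives existence and uniqueness.

Let $A$ be a matrix in row \eqref{I}, and let $X$ be the matrix in the same column of row \eqref{II} or \eqref{III}. With $s=v-z-u$ and $t=x-z-u$, we claim that, respectively,
\begin{equation}\label{exchange}
\R(s)\,X_1A_2=A_2X_1\,\R(s)\qquad\text{or}\qquad \R(t+k)\,X_1A_2=A_2X_1\,\R(t).
\end{equation}
For the right column this is \eqref{rtt}. For the other columns, group the factors of $X_1A_2$ by the copy of $V$ on which they act, and move $\R$ across the two groups by \eqref{rtt}. The table lists the successive arguments of $\R$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & X_1A_2 & \text{arguments}\\ \hline
\text{(II), left} & [L_1(v)M_2(z+u-k)]^{(2)}\,[M_1(v-z)L_2(u)]^{(1)} & s,\ s+k,\ s\\
\text{(II), middle} & [M_1(v-z-k)L_2(u)]^{(1)}\,[L_1(v)M_2(z+u)]^{(2)} & s,\ s-k,\ s\\
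\text{(III), left} & [M_1(x)M_2(z+u-k)]^{(2)}\,[M_1(x-z)L_2(u)]^{(1)} & t+k,\ t+k,\ t\\
\text{(III), middle} & [M_1(x-z)L_2(u)]^{(1)}\,[M_1(x)M_2(z+u)]^{(2)} & t+k,\ t,\ t
\end{array}
$$

Now let $\varphi$ be $\Sc(z)$ or $Y(z)$, with matrices $A,X$ in its source column and $\tilde A,\tilde X$ in its target column. Since $\varphi A=\tilde A\varphi$ and \eqref{exchange} is the same in both columns, the difference $\Delta=\varphi X-\tilde X\varphi$ satisfies
$$
\R(s)\,\Delta_1A_2=\tilde A_2\Delta_1\,\R(s)\qquad\text{or}\qquad \R(t+k)\,\Delta_1A_2=\tilde A_2\Delta_1\,\R(t).
$$
As $\R$ is invertible and has scalar entries, the common kernel of the entries of $\Delta$ is stable under $A$. It contains $\vac\ot V$, because $M^{(1)}$ acts there as the identity matrix. By Lemma \ref{free}(a), $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The formulas and uniqueness.} By the proof of Lemma \ref{free}, the maps of Proposition \ref{key} are characterized by $\varphi(y\cdot(\vac\ot w))=y\cdot\varphi(\vac\ot w)$ for $y\in H$, together with their values on $\vac\ot w$. Tested on $y=L_{[n]}(u)$, these conditions read
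\begin{align}
Y(z)\,L^{(1)}_{[n]}(u)M^{(2)}_{[n]}(z+u)(\vac\ot w)&=L_{[n]}(z+u)\,w,\label{Yn}\\
\Sc(z)\,M^{(2)}_{[n]}(z+u-k)L^{(1)}_{[n]}(u)(\vac\ot w)&=L^{(1)}_{[n]}(u)M^{(2)}_{[n]}(z+u)(\vac\ot w).\label{Sn}
\end{align}
The first is \eqref{Yformula}. Repeated use of the third relation in \eqref{rtt} gives
$$
M_{[n]}(z+u)L_{[m]}(v)\vac=\R_{nm}(z+k)^{-1}L_{[m]}(v)\R_{nm}(z)\vac ,
$$
so the second, tested on $w=L_{[m]}(v)\vac$, is \eqref{Sformula}. Thus our maps, and no others, satisfy the two formulas. It remains to prove the axioms.

\smallskip
\emph{Vacuum.} Call $w\in V$ \emph{invariant} if $M(x)w=w$. For such $w$, equation \eqref{Yn} becomes $Y(L_{[n]}(u)\vac,z)w=L_{[n]}(z+u)w$. Together with \eqref{Sn} this gives
\begin{equation}\label{inv}
Y(a,z)w\in aw+zV[[z]]\quad\text{and}\quad \Sc(z)(a\ot w)=a\ot w\qquad\text{for all }a\in V,
\end{equation}
where $aw$ is the product in $H$. The case $w=\vac$ proves the vacuum axiom. It also shows that $\Dc\vac=0$ and $[\Dc,L(u)]=\partial_uL(u)$.

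\smallskip
\emph{Shift.} The operator $\nabla=\Dc\ot1+\partial_z-\partial_u$ commutes with the first two matrices in \eqref{I}. Hence $[\nabla,\Sc(z)]=[\Dc\ot1,\Sc(z)]+\frac{d}{dz}\Sc(z)$ intertwines them. It vanishes on $\vac\ot V$, so it is zero by Lemma \ref{free}(b).

\smallskip
\emph{Unitarity.} Exchange the two copies of $V$ in \eqref{II} and replace $z$ by $-z$. The result says that $\Sc_{21}(-z)$ reverses the first arrow of \eqref{I}. It fixes $\vac\ot V$ by \eqref{inv}, so it is inverse to $\Sc(z)$ by Lemma \ref{free}(b).

\smallskip
For the remaining axioms put $z_1=z_0+z_2$ and $\Oc=\CC[z_0^{\pm1},z_2^{\pm1},z_1^{-1}]$. All maps below are $\Oc$-linear, with $\Oc$ acting on Laurent series by expansion. On $V^{\ot3}\ot\Oc$ consider the matrices
$$
\alpha=L^{(1)}(u),\qquad \beta=M^{(2)}(z_0+u),\qquad \gamma=M^{(3)}(z_1+u).
$$
Their product in any order is free, also when $\beta$ or $\gamma$ carries a $\flat$. Write $\Sc_{12}$, $\Sc_{13}$, $\Sc_{23}$ for $\Sc_{12}(z_0)$, $\Sc_{13}(z_1)$, $\Sc_{23}(z_2)$. By \eqref{I}, and by \eqref{III} with $x=z_1+u$ or $x=z_1+u-k$,
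$$
\beta^\flat\alpha\xrightarrow{\Sc_{12}}\alpha\beta,\qquad
\gamma^\flat\alpha\xrightarrow{\Sc_{13}}\alpha\gamma,\qquad
\gamma\beta\xrightarrow{\Sc_{23}}\beta\gamma,\qquad
\gamma^\flat\beta^\flat\xrightarrow{\Sc_{23}}\beta^\flat\gamma^\flat .
$$
Each $\Sc_{ij}$ commutes with the matrices acting on the remaining copy of $V$.

\smallskip
\emph{Yang--Baxter.} The two sides are the composites
\begin{gather*}
\gamma^\flat\beta^\flat\alpha\xrightarrow{\Sc_{23}}\beta^\flat\gamma^\flat\alpha\xrightarrow{\Sc_{13}}\beta^\flat\alpha\gamma\xrightarrow{\Sc_{12}}\alpha\beta\gamma,\\
\gamma^\flat\beta^\flat\alpha\xrightarrow{\Sc_{12}}\gamma^\flat\alpha\beta\xrightarrow{\Sc_{13}}\alpha\gamma\beta\xrightarrow{\Sc_{23}}\alpha\beta\gamma .
\end{gather*}
Both restrict to $\Sc_{23}$ on $\vac\ot V\ot V$, so they are equal.

\smallskip
\emph{Hexagon.} Both sides take values in $V^{\ot2}[z_2^{\pm1}]((z_0))$. On this space let $\lambda=L^{(1)}(z_0+u)$, and let $\gamma$ still act on the last copy of $V$. By \eqref{I}, used once with $z_0+u$ in place of $u$, the two sides are
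$$
\gamma^\flat\alpha\beta\xrightarrow{Y(z_0)\ot1}\gamma^\flat\lambda\xrightarrow{\Sc(z_2)}\lambda\gamma
\qquad\text{and}\qquad
\gamma^\flat\alpha\beta\xrightarrow{\Sc_{23}\Sc_{13}}\alpha\beta\gamma\xrightarrow{Y(z_0)\ot1}\lambda\gamma .
$$
Both send $\vac\ot b\ot w$ to $\Sc(z_2)(b\ot w)$, so they are equal.

\smallskip
\emph{Weak associativity.} Define three maps on $V^{\ot3}\ot\Oc$ by
\begin{alignat*}{2}
G_1(a\ot b\ot w)&=Y(a,z_1)Y(b,z_2)w&&\ \in V((z_1))((z_2)),\\
G_2(a\ot b\ot w)&=Y(Y(a,z_0)b,z_2)w&&\ \in V((z_2))((z_0)),\\
G_3(a\ot b\ot w)&=Y(b,z_2)Y(a,z_1)w&&\ \in V((z_2))((z_1)).
\end{alignat*}
Applying the inner vertex operator and then, coefficientwise, the outer one, we find
\begin{alignat*}{2}
G_1&\colon\ \alpha\beta\gamma\to L^{(1)}(u)M^{(2)}(z_1+u)\to L(z_1+u)&\quad&\text{by \eqref{III} and \eqref{I}},\\
G_2&\colon\ \alpha\beta\gamma\to \lambda\gamma\to L(z_1+u)&&\text{by \eqref{I} twice},\\
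G_3&\colon\ \beta^\flat\alpha\gamma\to M^{(1)}(z_0+u-k)L^{(2)}(z_1+u)\to L(z_1+u)&&\text{by \eqref{I} and \eqref{II}},
\end{alignat*}
where \eqref{II} is used with $z=z_2$ and $v=z_1+u$. The module
$$
\Fc=V[[z_1,z_2]][z_0^{-1},z_1^{-1},z_2^{-1}]
$$
embeds by expansion in each of the three targets as a closed saturated $\Oc$-submodule, and the embeddings commute with $L(z_1+u)$. Each $G_i$ sends $\vac\ot b\ot w$ to $Y(b,z_2)w\in\Fc$. By Lemma \ref{free}(a), all three maps take values in $\Fc$. By Lemma \ref{free}(b),
\begin{equation}\label{GGG}
G_1=G_2\qquad\text{and}\qquad G_1\Sc_{12}=G_3\qquad\text{as maps into }\Fc .
\end{equation}
Modulo $h^n$, some power of $z_1=z_0+z_2$ takes $G_1(a\ot b\ot w)$ into $V[[z_0,z_2]][z_0^{-1},z_2^{-1}]$. On this space the expansions in $V((z_0))((z_2))$ and in $V((z_2))((z_0))$ coincide. So the first equality in \eqref{GGG} gives weak associativity.

\smallskip
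\emph{$\Sc$-locality.} In the same way, the second equality gives $\Sc$-locality once the pole in $z_0=z_1-z_2$ is bounded independently of $w$. Put $\Fc_0=V[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. Let $E$ consist of those $\xi\in V^{\ot2}\ot\Oc$ such that for each $n$ there is $r$ with
$$
z_0^r\,G_1(\xi\ot w)\in\Fc_0+h^n\Fc\qquad\text{for all }w\in V.
$$
This is a closed saturated $\Oc$-submodule containing $\vac\ot V$. It is stable under $\alpha\beta$, because $G_1\alpha\beta=L(z_1+u)\,G_1\gamma^{-1}$, where the coefficients of $\gamma^{-1}$ send $w$ into $V[z_1^{-1}]$ and those of $L(z_1+u)$ preserve $\Fc_0$. By Lemma \ref{free}(a), $E=V^{\ot2}\ot\Oc$. Taking $\xi=\Sc(z_0)(a\ot b)$ completes the proof.
\end{proof}

\subsection{The center at the critical level}\label{seccenter}

The \emph{center} $\z(V)$ consists of all $w\in V$ such that $Y(a,z)w\in V[[z]]$ for every $a\in V$. Its product is $a_{-1}b$; see \cite{JKMY}. We begin with a statement valid in all three types and at every level.

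\begin{pro}\label{comm}
The center is the set of invariant vectors. It is a $\Dc$-stable commutative subalgebra of $H$, and $a_{-1}b=ab$ for $a,b\in\z(V)$.
\end{pro}

\begin{proof}
If $w$ is central, then $L(z)M(z)^{-1}w$, and hence $M(z)^{-1}w$, has no negative powers of $z$. So $M(z)^{-1}w=w$, and $w$ is invariant. The converse and the formula for the product follow from \eqref{inv}.

Let $a,b$ be invariant. By \eqref{III}, the coefficients of $Y(a,z)b$ are invariant; in particular, so are $ab$ and $\Dc a$. By \eqref{II}, $Y(a,z)$ commutes with $L(v)$, so $Y(a,z)b=b\,Y(a,z)\vac$. The constant term of this equality is $ab=ba$.
\end{proof}

For the rest of the paper, $\g_N=\on_N$ with $N=2n+1$, and the level is critical: $c=2-N$, that is, $k=-2h\kp$. Let $U_m\subset(\CC^N)^{\ot m}$ be the space of symmetric traceless tensors, on which all $P_{i,i+1}$ act as $1$ and all $Q_{i,i+1}$ act as $0$. Let $S_{[m]}$ be the Brauer symmetrizer, that is, the orthogonal projection onto $U_m$. We quote three results.
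\begin{itemize}
\item The assignment $t_{ij}^{(-r)}\mapsto f_{ij}\ot t^{-r}$ defines an isomorphism $H/hH\cong\U(t^{-1}\g_N[t^{-1}])$. This is the Poincar\'{e}--Birkhoff--Witt theorem \cite[Section 3]{JYL} for the dual Yangian.
\item We have $\tr_mS_{[m]}=a_mS_{[m-1]}$ with $a_m=\frac{(N+m-3)(N+2m-2)}{m(N+2m-4)}$; see \cite[Lemma 4.1]{M}.
\item Put $\phi_m=\tr_{1,\ldots,m}S_{[m]}(D+F(-1)_1)\cdots(D+F(-1)_m)\vac$. By the main theorem of \cite{M}, the vectors of $V_c(\g_N)$ killed by $\g_N[t]$ form the polynomial algebra on the algebraically independent elements $D^r\phi_{2i}$, where $1\leqslant i\leqslant n$ and $r\geqslant0$.
\end{itemize}

Following \cite{BJK}, put $u_i=u-(i-1)h$ and define
\begin{gather*}
\TT^+_m(u)=\tr_{1,\ldots,m}S_{[m]}L_1(u_1)\cdots L_m(u_m)\vac,\\
\Phi_m(u)=h^{-m}\sum_{j=0}^m(-1)^j\binom{m}{j}a_{j+1}\cdots a_m\,\TT^+_j(u).
\end{gather*}
The arguments $u_i$ also occur in \cite{BJK} in the opposite order. This makes no difference: $R_{i,i+1}$ acts on $S_{[m]}$ from either side by the same nonzero scalar, so by \eqref{adm} the trace is a symmetric function of independent variables $u_1,\ldots,u_m$.

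\begin{lem}\label{traces}
The coefficients of $\TT_m^+(u)$ are invariant.
\end{lem}

\begin{proof}
The space $U_m$ is the intersection of the images of the operators $R_{i,i+1}(-h)$, because $R(-h)=1+P-2Q/N$. For every admissible $A$, relation \eqref{adm} gives
$$
A_i(u_i)A_{i+1}(u_{i+1})R_{i,i+1}(-h)=R_{i,i+1}(-h)A_{i+1}(u_{i+1})A_i(u_i),
$$
so $A_1(u_1)\cdots A_m(u_m)$ preserves $U_m$. This applies to $\Lambda=L_1(u_1)\cdots L_m(u_m)$ and to $\Pi(x)=\R_{10}(u_1-x)\cdots\R_{m0}(u_m-x)$. Thus $\TT^+_m(u)=\tr_{U_m}\Lambda\vac$, and \eqref{Mint} gives
$$
M_0(x)\,\Lambda\vac=\Pi(x+k)\,\Lambda\,\Pi(x)^{-1}\vac .
$$
Write $\Pi(x+k)=\sum_i p_i\ot X_i$ and $\Pi(x)^{-1}=\sum_j q_j\ot Z_j$, where $p_i,q_j$ run over the matrix units of the copy $0$. Transposition in that copy gives $\Pi(x)'=\Pi(x+h\kp)^{-1}$ by \eqref{cross}. Since $k=-2h\kp$, we get
$$
\sum_{i,j}(p_iq_j)'\ot Z_jX_i=\big(\Pi(x)^{-1}\big)'\,\Pi(x+k)'=\Pi(x-h\kp)\,\Pi(x-h\kp)^{-1}=1 .
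$$
Therefore $M_0(x)\TT^+_m(u)=\sum_{i,j}p_iq_j\ot\tr_{U_m}(Z_jX_i\Lambda)\vac=\TT^+_m(u)$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.8]{BJK}}]
At the critical level, the center of $\Vc_c(\on_{2n+1})$ is the $h$-adically completed polynomial algebra on the algebraically independent elements $\Dc^r\Phi_{2i}(0)$, where $1\leqslant i\leqslant n$ and $r\geqslant0$. Modulo $h$, these elements are $D^r\phi_{2i}$.
\end{thm}

\begin{proof}
Identify $V/hV$ with $V_c(\g_N)$. Then $(1-L(u))/h$ reduces to $F^+(u)$ and $\Dc$ reduces to $D$. Moreover, $(M(x)-1)/h$ reduces to $F^-(x)$: it kills $\vac$, and the terms of order $h^2$ in the third relation of \eqref{rtt} give \eqref{classical}. By Proposition \ref{comm}, $\z=\z(V)$ is closed and saturated. Hence it is topologically free, and $\z/h\z$ embeds in the algebra $V_c(\g_N)^{\g_N[t]}$.

Next, we have
$$
h^m\Phi_m(u)=\tr_{1,\ldots,m}S_{[m]}\big(1-L_1(u)e^{-h\partial_u}\big)\cdots\big(1-L_m(u)e^{-h\partial_u}\big)\vac .
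$$
To see this, expand the product, conjugate each term with $j$ factors $L$ by a permutation which moves them to the first $j$ copies, and take the trace over the other copies. The $i$-th bracket equals $h(\partial_u+F_i^+(u))$ modulo $h^2$. So $\Phi_m(u)$ lies in $V[[u]]$, and its coefficients are central by Lemma \ref{traces}. Its reduction is $e^{uD}\phi_m$, because $(\partial_u+F^+(u))e^{uD}w=e^{uD}(D+F(-1))w$ for $w\in V_c(\g_N)$.

Since $\z$ is commutative and $\Dc$-stable, there is a homomorphism
$$
\psi\colon\CC[y_{ir}:1\leqslant i\leqslant n,\ r\geqslant0][[h]]\to\z,\qquad y_{ir}\mapsto\Dc^r\Phi_{2i}(0).
$$
The composite $\CC[y_{ir}]\to\z/h\z\hookrightarrow V_c(\g_N)^{\g_N[t]}$ sends $y_{ir}$ to $D^r\phi_{2i}$, so it is bijective by Molev's theorem. Hence $\psi$ is bijective modulo $h$, and therefore bijective.
\end{proof}

\end{document}
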